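\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}      \newtheorem{thm}{Theorem}[section]
                          \newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}     \newtheorem*{rems}{Remarks}
\theoremstyle{definition} \newtheorem{example}{Example}

\numberwithin{equation}{section}

\begin{document}

\title{On inverting a table of runs (and why one-dependent processes
  are determinantal)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Borodin, Diaconis and Fulman proved that every one-dependent point
  process on the integers is determinantal, with an explicit kernel. We
  give a short proof. Put the chances of runs of consecutive points into
  a triangular matrix. Every correlation is then the determinant of a
  submatrix which is again triangular, and passing to the inverse matrix
  gives the theorem together with its kernel. All finite sets are treated
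  at once, with no induction and no inclusion--exclusion.
\end{abstract}

\section{Introduction}\label{sec1}

Add four random decimal digits, one after another. Each of the three
additions may produce a carry. The chance of a carry at a given step is
$.45$, at two given consecutive steps $.12$, and at all three steps $.021$
(see Example \ref{excarries}). Arrange these numbers in a table:
\begin{equation*}
R=\begin{bmatrix}
1&.45&.12&.021\\
0&1&.45&.12\\
0&0&1&.45\\
0&0&0&1
\end{bmatrix}.
\end{equation*}
To find the chance of a carry at every step in a set $A$, cross out column
$a$ and row $a+1$ for each $a\in A$ and take the determinant. For
$A=\{1,2\}$ and $A=\{1,3\}$ this gives
\begin{equation*}
\det\begin{bmatrix}.12&.021\\0&1\end{bmatrix}=.12,\qquad
\det\begin{bmatrix}.45&.021\\0&.45\end{bmatrix}=(.45)^2.
\end{equation*}
The reason is plain to see. What survives is triangular, its diagonal
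lists the chances of the runs that make up $A$, and separate runs are
independent.

Now form $-R^{-1}$ and drop its first column and last row:
\begin{equation*}
K=\begin{bmatrix}
.45&-.0825&.004125\\
-1&.45&-.0825\\
0&-1&.45
\end{bmatrix}.
\end{equation*}
The principal minors of $K$ on $\{1,2\}$ and $\{1,3\}$ are again $.12$ and
$(.45)^2$. This had to happen: up to sign, the minors of $R^{-1}$ are the
complementary minors of $R$. So the carries are determinantal, with kernel
$K$.

How much of this is special to carries? Only the numbers. The same two
observations prove the main theorem of Borodin, Diaconis and Fulman
\cite[Thm.~7.1]{bdf}, which covers all one-dependent point processes on
the integers, stationary or not.

Section \ref{sec2} gives definitions and describes the earlier proofs.
Section \ref{sec3} states and proves the theorem, reads off the stationary
case, and applies the same computation to the second general theorem of
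\cite{bdf}. The proofs use only the basic rules for determinants.

\section{One-dependent and determinantal processes}\label{sec2}

Write $[n]=\{1,\dots,n\}$ and $[x,y)=\{x,x+1,\dots,y-1\}$, so that $[x,x)$
is empty. A \textit{point process} on a finite or infinite interval of
integers is a random subset $S$ of that interval. Its \textit{correlation
function} is $\rho(A)=P(S\supseteq A)$, for $A$ finite. The process is
\textit{determinantal} with kernel $K$ if
\begin{equation*}
\rho(A)=\det\left[K(x,y)\right]_{x,y\in A}\qquad\text{for all finite }A.
\end{equation*}
The notion goes back to Macchi \cite{ma}. See \cite{bor} for a survey and
\cite{po} for the general theory of non-symmetric kernels, which are the
kind needed here.

The process is \textit{one-dependent} if, for each site $i$, the parts of
$S$ strictly to the left and strictly to the right of $i$ are independent.
Call the maximal blocks of consecutive integers in $A$ its \textit{runs}.
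Distinct runs have a site between them, so one-dependence gives
\begin{equation}\label{runs}
\rho(A)=\prod_{J\text{ a run of }A}\rho(J).
\end{equation}
Conversely, \eqref{runs} implies one-dependence, because on either side of
$i$ the events $\{S\supseteq A\}$ are closed under intersection and
generate the $\sigma$-field. Examples may be found in \cite{agkv},
\cite{bdf}, \cite{py} and \cite[Chap.~7]{pp}.

\subsection*{Earlier proofs}

The proof in \cite[Sec.~7.1]{bdf} starts from the formula for the kernel
and verifies it. It reduces to the case where $A$ is an interval, inducts
on the length, and evaluates the determinant by inclusion--exclusion over
the subdiagonal entries that a term avoids. The inclusion--exclusion can
be traded for the usual recurrence for Hessenberg determinants, but the
reduction and the induction remain.

Borodin \cite[Sec.~5]{bor} lists the theorem as an application of the
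conditional $L$-ensembles of Borodin and Rains \cite{br}, and refers to
\cite{bdf} for details. That theory takes as input a determinant formula
for the chance of each complete pattern of occupied and vacant sites. Such
a formula has to be established first (for the stationary case see
\cite[Chap.~7]{pp} and \cite[Thm.~4.1]{bdf}), and the $L$-ensemble theorem
then sums over patterns to get back to correlations. Pitman and You
\cite[Sec.~5]{py} quote the theorem from \cite{bdf}, and use the pattern
formula to compute generating functions.

The closest precedent for our argument is \cite[Thm.~7.5]{bdf}. It also
starts from pattern probabilities, and it finds a kernel by multiplying by
the inverse of a triangular matrix. We borrow that step. What we add is
the observation that the correlations are \textit{already} minors of a
triangular matrix, so that patterns need never be considered. We have not
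seen the theorem proved this way.

\section{Proofs and consequences}\label{sec3}

Let $u_1,\dots,u_{n+1}$ be the columns of the identity matrix of size
$n+1$. For a matrix $T$ of that size and $A\subseteq[n]$, let $T^A$ be
what is left of $T$ after deleting column $a$ and row $a+1$ for every
$a\in A$.

\subsection{The main theorem}\label{main}

\begin{thm}[Borodin--Diaconis--Fulman]\label{thm1}
A one-dependent point process on a finite or infinite interval of integers
is determinantal. A kernel is given by $K(x,y)=0$ for $x\geq y+2$,
$K(x,y)=-1$ for $x=y+1$, and
\begin{equation*}
K(x,y)=\sum_{r=1}^{y-x+1}(-1)^{r-1}
\sum_{x=l_0<l_1<\dots<l_r=y+1}\ \prod_{i=1}^r\rho\left([l_{i-1},l_i)\right)
\qquad\text{for }x\leq y.
\end{equation*}
\end{thm}

\begin{proof}
Fix a finite set $A$. Since $K(x,y)$ involves only the sites from $x$ to
$y$, we may restrict to a finite interval containing $A$, and translate it
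to $[n]$. Let $R$ be the upper triangular matrix with
\begin{equation*}
R_{x,y}=\rho\left([x,y)\right),\qquad 1\leq x\leq y\leq n+1.
\end{equation*}
Its diagonal entries are $\rho(\emptyset)=1$, so $\det R=1$ and $N=R-I$ is
nilpotent. As $-R^{-1}=-I+N-N^2+\cdots$, the three cases in the definition
of $K$ say exactly that
\begin{equation}\label{inverse}
K(x,y)=-(R^{-1})_{x,y+1}.
\end{equation}

Replace column $a$ of $R$ by $-u_{a+1}$ for each $a\in A$, and call the
result $M$. We check the three equalities in
\begin{equation}\label{chain}
\det\left[K(x,y)\right]_{x,y\in A}=\det M=\det R^A=\rho(A).
\end{equation}

First, $\det M=\det(R^{-1}M)$. For $y\notin A$, column $y$ of $R^{-1}M$ is
$u_y$. So the determinant of $R^{-1}M$ is its principal minor on $A$,
where the entries are $K(x,y)$ by \eqref{inverse}.

Second, expand $\det M$ along the replaced columns, from right to left.
The only non-zero entry in column $a$ is the $-1$ in row $a+1$, and its
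cofactor sign is also $-1$. Each expansion thus just deletes column $a$
and row $a+1$.

Third, let $s_1<\dots<s_k$ be the elements of $[n]\setminus A$, and put
$s_0=0$, $s_{k+1}=n+1$. Then $R^A=[R_{s_i+1,\,s_{j+1}}]_{i,j=0}^k$. This
is upper triangular, since $s_i+1>s_{j+1}$ when $i>j$. Its diagonal
entries are $\rho([s_i+1,s_{i+1}))$, and the non-empty intervals among the
$[s_i+1,s_{i+1})$ are the runs of $A$. By \eqref{runs} their product is
$\rho(A)$.
\end{proof}

\begin{rems}\

\begin{enumerate}
\item The first two equalities in \eqref{chain} are a case of Jacobi's
  identity for the minors of an inverse \cite[Sec.~0.8.4]{hj}, and the
  matrix $M$ is the classical device for proving it. For a reader who
  knows that identity, only \eqref{inverse} and the last paragraph of the
  proof are needed. Macdonald \cite[Sec.~I.2]{mac} applies it in the same
  way to the triangular matrices of elementary and complete symmetric
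  functions.

\item The proof never divides and never uses positivity. Runs of
  probability zero need no special care, and the theorem holds for any
  function $\rho$ with values in a commutative ring that satisfies
  $\rho(\emptyset)=1$ and \eqref{runs}.
\end{enumerate}
\end{rems}

Formula \eqref{inverse} also makes the stationary case
\cite[Cor.~7.3]{bdf} immediate.

\begin{cor}\label{cor1}
Suppose that the process is also stationary. Let $\rho_m$ be the chance
that $m$ given consecutive sites are occupied, with $\rho_0=1$. Then
$K(x,y)=k(y-x)$, where, as formal series,
\begin{equation*}
\sum_{m\in\mathbb{Z}}k(m)z^m=-1\Big/\sum_{m\geq0}\rho_mz^{m+1}.
\end{equation*}
\end{cor}

\begin{proof}
Here $R_{x,y}=\rho_{y-x}$. Upper triangular Toeplitz matrices multiply
like power series, so $(R^{-1})_{x,y+1}$ is the coefficient of $z^{y-x+1}$
in $1/\sum_{m\geq0}\rho_mz^m$.
\end{proof}

\begin{example}\label{excarries}\textbf{(Carries)}\quad
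Add independent uniform digits in base $b$. As observed in \cite{bdf}, the
last digits of the running totals are independent and uniform, and a carry
occurs exactly when the last digit goes down. The carries are therefore
stationary and one-dependent, with $\rho_m=\binom{b}{m+1}/b^{m+1}$.
Corollary \ref{cor1} gives
\begin{equation*}
\sum_m k(m)z^m=\frac1{1-(1+z/b)^b}.
\end{equation*}
For $b=10$ this is the kernel in Section \ref{sec1}. Putting $z=-bt$
conjugates $K$ by a diagonal matrix, which preserves principal minors, and
gives the form $1/(1-(1-t)^b)$ of \cite[Thm.~3.1]{bdf}.
\end{example}

\begin{example}\textbf{(Descents)}\quad
The descents of a sequence of independent uniform variables on $[0,1]$
have $\rho_m=1/(m+1)!$. Hence $\sum_m k(m)z^m=1/(1-e^z)$, the kernel for
descents of a random permutation in \cite[Thm.~5.1]{bdf}.
\end{example}

\subsection{Measures given by determinants}\label{second}

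The other general result of \cite{bdf} is Theorem 7.5 there, stated below
with $n+1$ in place of $n$. It was not used above. We include it because
the same replacement of columns lets one run the original proof without
its generating functional.

Let $e(i,j)$, $0\leq i,j\leq n+1$, be complex numbers with $e(i,j)=0$ for
$i>j$, $e(i,i)=1$ and $e(i,i+1)\neq0$. Let $E$ be the upper triangular
matrix with $E_{x,y}=e(x-1,y)$ for $1\leq x\leq y\leq n+1$.

\begin{thm}[Borodin--Diaconis--Fulman]\label{thm2}
Suppose that, for some constant $h$,
\begin{equation*}
P\left(\{s_1<\dots<s_k\}\right)=h\det\left[e(s_i,s_{j+1})\right]_{i,j=0}^k,
\qquad s_0=0,\ s_{k+1}=n+1,
\end{equation*}
is a probability measure on the subsets of $[n]$. Then $h=1/\det E$, and
$P$ is one-dependent and determinantal with kernel
$K(x,y)=\delta_{x,y}+(E^{-1})_{x,y+1}$.
\end{thm}

\begin{proof}
Let $L=[e(x-1,y)]_{x,y=1}^{n+1}$. It comes from $E$ by adding $u_{a+1}$ to
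column $a$ for every $a\in[n]$, and the hypothesis says that
$P([n]\setminus B)=h\det L^B$.

Given $A\subseteq[n]$, form $M$ from $E$ by adding $u_{a+1}$ to column $a$
only for $a\in A$. Equivalently, $M$ comes from $L$ by adding $-u_{b+1}$
to column $b$ for $b\in[n]\setminus A$. Linearity in these columns, and
the expansion in the second step of the previous proof, give
\begin{equation*}
h\det M=\sum_{B\subseteq[n]\setminus A}h\det L^B=\rho(A).
\end{equation*}
The case $A=\emptyset$ reads $h\det E=1$. Thus $\rho(A)=\det(E^{-1}M)$. As
before, this is the principal minor of $E^{-1}M$ on $A$, where the entries
are $K(x,y)$.

Since $K(x,y)=0$ for $x\geq y+2$, the matrix $[K(x,y)]_{x,y\in A}$ is
block triangular, with one diagonal block for each run of $A$. This gives
\eqref{runs}, and so one-dependence.
\end{proof}

\end{document}
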